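# Deconfined $\mathbb Z_q$ solitons at rational fillings of the $\mathbb Z_2$ Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the $\mathbb Z_2$ Bose-Hubbard model indicate that a boson added to a bond-ordered wave of period two or three breaks up into fractionally charged solitons. We prove that this happens for every period. The proof covers strong bond alternation, a small nonzero transverse field, and large finite or infinite repulsion, and it needs no pinning. At filling $p/q$ the ground state is gapped and $q$-fold degenerate. An added boson splits into exactly $q$ mobile solitons, each with a sharp charge $1/q$, whose separations grow in proportion to the system size. In particular, no polaron forms. At a small density of solitons, their excess energy is bounded above and below by the cube of that density. The filling therefore leaves each plateau with the Pokrovsky-Talapov exponent $1/2$.

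## I. Introduction

A crystal with $p$ particles in every $q$ sites can be placed on a chain in $q$ ways, and a wall between two placements carries a fraction of a particle [1–3]. Counting fixes the charges that such a soliton may have. It does not tell us whether an added particle actually breaks up, because the fragments may bind into a polaron. In one dimension a weak attraction at long distance can bind heavy particles, so the question requires control of the interaction at all distances.

The $\mathbb Z_2$ Bose-Hubbard model ($\mathbb Z_2$BHM) poses this question with solitons that are themselves quantum degrees of freedom:

$$
H=-\sum_i\big[b_i^\dagger(t+\alpha\sigma^z_{i,i+1})b_{i+1}+{\rm H.c.}\big]+\frac U2\sum_i n_i(n_i-1)+\frac\Delta2\sum_i\sigma^z_{i,i+1}+\beta\sum_i\sigma^x_{i,i+1}.\tag{1}
$$

González-Cuadra *et al.* [4,5] simulated it on chains of about a hundred sites. They found solitons of charge $1/2$ and $1/3$, and inferred the absence of polarons from the energy of a pinned pair. Later simulations found a staircase of Peierls insulators after adding spin interactions [6], and deconfined solitons near half filling in a gauged variant [7].

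The analytical results closest to ours concern other models. For dipolar bosons, Burnell *et al.* [8] computed the dispersion of charge-$1/q$ solitons in a strong-coupling expansion. Effective theories predict a square-root onset of the soliton density [9,10]. On the rigorous side, maximally even ground states are known for convex pair interactions [2,11]. Lemberger [12] obtained them in the Falicov-Kimball chain, at a coupling that grows with $q$. Single quasi-particle bands have been constructed in weakly perturbed spin systems [13,14]. Recently, Shi and Xue [15] proved that a gapped plateau at filling $1/3$ survives the off-diagonal terms of a thin-torus quantum Hall Hamiltonian. To our knowledge, none of these works proves that an added particle fractionalizes in the exact quantum ground state.

We consider a ring of $L$ sites with $N$ bosons. Each site holds at most $n_0$ bosons, for any fixed $n_0$; Ref. [4] uses $n_0=2$. We take $t+\alpha=1$ as the unit of energy and write $w=t-\alpha$. The symbol $\delta_L$ denotes a quantity that decays faster than any power of $L$.

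**Theorem.** *Fix $\Delta\in(\sqrt2-1,1)$ and $\rho_0\in(0,1/2)$. There is $w_0>0$ such that, for every $0<w\le w_0$ and every reduced fraction $\rho=p/q\in(\rho_0,1-\rho_0)$, there are constants $\beta_0,c,C,\tau>0$ with the following property.*

*Let $0<|\beta|\le\beta_0$ and $|\beta|^{-3}\le U\le\infty$. Put $k=qN-pL$ and $s={\rm sgn}\,k$. There are numbers $e^*$ and $\mu_-^*<\mu_+^*$ such that, for all large $L$ and with energies measured from $e^*L+\mu^*_sk/q$:*

*(i) For $k=0$, there are $q$ levels within $\delta_L$ of zero and all others exceed $c$. The low-lying space is spanned by the $q$ translates of a state with period-$q$ spin order.*

*(ii) For $|k|=1$, the lowest $L$ levels form a soliton band with energies $2\tau\beta^2[1+O(\beta)](1-\cos q\theta)+O(\delta_L)$, where $\theta\in2\pi\mathbb Z/L$.*

*(iii) For $2\le|k|\le|\beta|L$, the ground-state energy $\mathcal E$ satisfies*
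$$
c\,\beta^2|k|^3/L^2\le\mathcal E\le C\,\beta^2|k|^3/L^2.\tag{2}
$$
*The lower bound holds for all $|k|\ge2$.*

*(iv) Fix $|k|\ge2$. There are commuting projectors $\hat S_x$, each quasi-local about $x$, which detect a soliton at $x$. In any ground state $\Psi$, and for $1\le\ell\le L/2$, the probability of finding exactly $|k|$ solitons, all more than $\ell$ apart, is at least $1-C|k|^3\ell^2/L^2$. For every smooth function $g$ of period one,*
$$
\lim_{L\to\infty}\Big\|\Big[\sum_ig(i/L)(n_i-\rho)-\frac sq\sum_xg(x/L)\hat S_x\Big]\Psi\Big\|=0.\tag{3}
$$

One added boson corresponds to $k=q$. By Eq. (3), its coarse-grained density consists of $q$ separated lumps, each of weight $1/q$. The threshold $w_0$ does not depend on $q$, and for $\rho_0<1/6$ every $q\ge2$ occurs.

In Sec. II we solve the static limit. In Sec. III we include quantum fluctuations and prove (i)–(iii). In Sec. IV we relate the soliton charge to the bulk and prove (iv). Sec. V discusses the scope of the result.

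## II. Topological solitons in the static limit

In this section $\beta=0$ and $U=\infty$. We write $\sigma_i=1$ if the bond $(i,i+1)$ is strong (tunneling $1$) and $\sigma_i=0$ if it is weak (tunneling $w$). Up to a constant, each strong bond costs $\Delta$. For a fixed pattern $\sigma$ the bosons map to free fermions, with a boundary twist that depends on the parity of $N$.

Let $E(\sigma,N)$ be the lowest energy for this pattern, and $E_0(L,N)=\min_\sigma E(\sigma,N)$. Particle-hole symmetry gives $E(\sigma,N)=E(\sigma,L-N)$. Cutting a weak bond changes any energy by at most $w$. Cutting and gluing shows in the usual way that the energy density $e(\rho)=\lim E_0/L$ exists and is convex.

The *window of radius $r$* about $i$ consists of the sites $|j-i|<r$ and the bond to the right of each. Constants in Lemmas 1 and 2 depend only on $\Delta$ and $\rho_0$. Afterwards they may also depend on $w$, $\rho$ and $n_0$, but never on $L$, $N$, $\beta$ or $U$.

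### A. Dimers and monomers

The weak bonds divide the ring into clusters. A cluster of one site is a monomer M, one of two sites is a dimer D, and the others are *long*. Without long clusters, all one-particle levels lie within $2w$ of $-1$, $0$ or $1$. The lowest band then has one level per dimer.

**Lemma 1.** *Let $w$ be small, $L$ large and $N\le L/2$. Suppose $\sigma$ has $n_D$ dimers and $n_*$ sites in long clusters, and put $\Theta=n_*+|N-n_D|$. Then $O(\Theta)$ local cuts, insertions and deletions turn $\sigma$ into a pattern of $N$ dimers and $L-2N$ monomers, and lower the energy by at least $c\Theta$.*

*Proof.* At chemical potential $\mu_0=\Delta-1$, an isolated monomer or dimer has grand potential zero. An isolated cluster of $\ell\ge3$ sites holds $n\le\ell/2$ bosons. With $b=\ell-1$, its grand potential is

$$
\Delta(b-n)+n-K,\qquad K=2\sum_{j\le n}\cos\frac{\pi j}{\ell+1}.
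$$

We claim that $K\le n+(\sqrt2-1)(b-n)$. For $2n\le b$ this follows from the Cauchy-Schwarz bound $K\le\sqrt{nb}$. For $\ell=2n\ge4$ it follows from $K=1/\sin\frac{\pi}{4n+2}-1\le1.3n-0.35$. The grand potential is therefore at least $c_1\ell$, with $c_1=(\Delta-\sqrt2+1)/6$.

Let $\Theta>0$. Cut the weak bonds that bound long clusters, or one weak bond if there are no long clusters. For the all-strong ring we cut a strong bond, whose cost is negligible against $c_1L$. Let $\Omega$ be the total grand potential at $\mu_0$ of the remaining dimer-monomer segments.

Fix $\eta\le c_1/2$ so small that $\mu_0\pm\eta$ lie in the gap above the lowest band. Using the chemical potential $\mu_0+\eta\,{\rm sgn}(N-n_D)$, we obtain

$$
E(\sigma,N)\ge\mu_0N+\Omega+(\eta-w)\Theta.
$$

Now replace the long clusters by monomers. Then exchange dimers and pairs of monomers until there are $N$ dimers, which takes at most $4|N-n_D|$ further cuts. The product of the ground states of the pieces has energy at most $\mu_0N+\Omega+4w\Theta$. ∎

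Exchanging a single dimer in the same way gives $|E_0(L,N+1)-E_0(L,N)-\mu_0|\le5w$ for $N+1\le L/2$. Hence all slopes of $e$ on $[0,1/2]$ equal $\mu_0+O(w)$, and they lie inside the gap.

### B. Maximally even patterns

We now regard a pattern as a cyclic word in D and M. It is *balanced* if any two subwords of equal length contain numbers of dimers that differ by at most one.

In an unbalanced word, a shortest offending pair can be taken to be ${\rm M}\Lambda{\rm M}$ and ${\rm D}\Lambda{\rm D}$, with $\Lambda$ a palindrome [16, Prop. 2.1.3]. The two do not overlap, since passing to complements or deleting the overlap would give a shorter pair. The word therefore reads

$$
\Lambda\,W\,\Lambda\,Z,\qquad W={\rm M}\cdots{\rm D},\quad Z={\rm D}\cdots{\rm M}.
$$

We improve it by reversing $W$, a move familiar from the optimization of matrix products [17]. Here the matrices are complex, and the difficulty is to fix the sign of an oscillatory integral for every length $|\Lambda|$.

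**Lemma 2.** *Let $w$ be small, and let the word have $N\ge\rho_0L$ dimers and $N$ bosons. Reversing $W$ lowers the energy by at least a positive amount that depends only on $\Lambda$ and $w$.*

*Proof. Step 1: an identity.* For an open word $V$, let $P_V(z)$ be the one-particle characteristic polynomial. Let $g^l_V$ and $g^r_V$ be the diagonal Green functions at its two ends. The transfer matrices

$$
T_{\rm M}=\begin{pmatrix}z&-w\\w&0\end{pmatrix},\qquad T_{\rm D}=\begin{pmatrix}z^2-1&-wz\\wz&-w^2\end{pmatrix}
$$

both have determinant $w^2$. Their product $T_V$ has entries $(T_V)_{11}=P_V$, $(T_V)_{12}=-wP_Vg_V^r$ and $(T_V)_{21}=wP_Vg^l_V$. On a ring with twist $\vartheta$, the characteristic polynomial is $\chi={\rm tr}\,T_V\pm2w^{|V|}\cos\vartheta$.

Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\kappa_V={\rm tr}(JT_V)=wP_V(g_V^l-g_V^r)$. Reversing $V$ replaces $T_V$ by $T_V-\kappa_VJ$. For a palindrome, $T_\Lambda JT_\Lambda=w^{2|\Lambda|}J$. The polynomial $\chi'$ after the move therefore satisfies

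$$
\chi-\chi'=w^{2|\Lambda|}\kappa_W\kappa_Z.\tag{4}
$$

*Step 2: estimates.* Let $r\ge0$ be the least number of dimers between consecutive monomers. Put $\zeta=z^2$, and suppose that, for a fixed $c_0>0$,

$$
|\zeta|\ge c_02^{-r},\qquad|\zeta-1|\ge c_0.\tag{5}
$$

Let $u=w^2zg^r_V$. Appending M to $V$ multiplies $P_V$ by $z(1-u/\zeta)$ and maps $u$ to $w^2/(1-u/\zeta)$. Appending D multiplies $P_V$ by $\zeta-1-u$ and maps $u$ to $w^2(\zeta-u)/(\zeta-1-u)$.

Let $j$ be the number of dimers after the last monomer of $V$, with $j=\infty$ if $V$ has no monomer. Induction from $u=0$ gives

$$
|u|\le Cw^2\min(|\zeta|,1)+2w^22^{-j}.
$$

Indeed, before a monomer we have $j\ge r$, so $u/\zeta=O(w^2)$ and the new $|u|$ is at most $2w^2$. After a dimer, the new $|u|$ is at most $C'w^2[\min(|\zeta|,1)+|u|]$.

Joining two subwords multiplies the product of their polynomials by $1-uu'/(w^2\zeta)$, where $u$ and $u'$ refer to the ends that meet. This factor is $1+O(w^2)$ because $j+j'\ge r$.

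Closing the ring gives one more such factor, and further terms bounded by $Cw^{|V|}/|P_V|\le(Cw)^{|V|}$. The last bound uses the fact that the ring has at least $r$ dimers per monomer. The recursion also gives the end Green functions, and we find

$$
\chi=P_WP_ZP_\Lambda^2\,[1+O(w^2)],\qquad g_W^l-g_W^r=-\frac{1+O(w^2)}{z(z^2-1)},
$$

with the opposite sign for $Z$. Inserting these in Eq. (4),

$$
\frac{\chi'}{\chi}=1+\frac{w^{2|\Lambda|+2}\,[1+O(w^2)]}{Q(z)^2},\qquad Q=z(z^2-1)P_\Lambda.\tag{6}
$$

The errors are uniform in all lengths. Let $m$ and $n$ count the monomers and dimers of ${\rm M}\Lambda{\rm D}$. Since ${\rm M}\Lambda{\rm M}$ occurs in the word, $rm\le|\Lambda|$. The second term of Eq. (6) is thus at most $(Cw^2)^{|\Lambda|+1}$.

*Step 3: the contour.* The word is balanced at all lengths up to $|\Lambda|+1$. This has two consequences.

First, each subword of length $|\Lambda|+1$ has at most $n$ dimers, so $n/(m+n)\ge\rho_0/2$. Second, $m\ge n/(r+2)$. This is immediate if $r+2>|\Lambda|+1$. Otherwise every subword of length $r+2$ contains a monomer, because ${\rm MD}^r{\rm M}$ contains two.

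The roots $\epsilon_j$ of $Q$ are real and symmetric about zero. There are $n$ near each of $\pm1$ and $m$ near $0$. Let $x$ be the critical point of $Q$ between the lowest two groups, so that $\sum_j1/(x-\epsilon_j)=0$.

- If $x\ge-1/2$, this equation gives $m/|x|\le3n$. Hence $|x|\ge1/[3(r+2)]$.
- If $x\le-1/2$, it gives $n/(x+1+2w)\le3(m+n)$. Hence $x+1\ge\rho_0/6-2w$.

Condition (5) therefore holds on the whole strip between ${\rm Re}\,z=-1/2$ and ${\rm Re}\,z=x$, with $c_0$ depending only on $\rho_0$. The occupied levels are the roots to the left of this strip. By the residue theorem, the energy gain is

$$
\frac1{2\pi}\int\log\frac{\chi'}{\chi}(x+iy)\,dy=\frac{w^{2|\Lambda|+2}}{2\pi}\int\frac{1+O(w^2)}{Q(x+iy)^2}\,dy.\tag{7}
$$

*Step 4: the sign.* Put $a_j=x-\epsilon_j$ and $v^2=\sum_ja_j^{-2}$. The function

$$
\psi(y)=\frac{Q(x)^2}{Q(x+iy)^2}=\prod_j(1+iy/a_j)^{-2}
$$

is the characteristic function of a signed sum of independent exponential variables. This sum is log-concave, with mean zero and variance $2v^2$. A log-concave density of mean zero and variance one is at least $1/8$ at the origin [18, Lemma 5.5]. Consequently,

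$$
\int\psi\,dy\ge\frac{\pi}{4\sqrt2\,v},\qquad\int|\psi|\,dy\le\int\frac{dy}{1+v^2y^2}=\frac\pi v.
$$

For small $w$, the error in Eq. (7) is therefore less than half of the positive main term, whatever $\Lambda$ is. ∎

**Proposition 3.** *Let $w$ be small, $L$ large and $\rho_0\le N/L\le1-\rho_0$. The ground-state patterns are exactly the translates of*
$$
\sigma^0_i=\lfloor(i+1)N'/L\rfloor-\lfloor iN'/L\rfloor,\qquad N'=\min(N,L-N).
$$
*Moreover, let $b(\sigma)$ count the spin windows of radius $R$ that lie outside a given reflection-invariant list. Then*
$$
b(\sigma)\le b(\sigma^0)+C_R\,[E(\sigma,N)-E_0(L,N)].\tag{8}
$$

*Proof.* By symmetry we may take $N\le L/2$. Apply Lemma 1, and then Lemma 2 until the word is balanced. A balanced cyclic word is fixed up to rotation by its letter counts, and the substitution ${\rm D}\to10$, ${\rm M}\to0$ preserves balance [16, Ch. 2]. We thus arrive at $\sigma^0$.

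Lemma 1 changes $b$ by at most $C_R\Theta$. A reversal with $|\Lambda|\le2R$ changes $b$ by at most $C_R$ and gains at least some $c_R>0$. A reversal with $|\Lambda|>2R$ does not change $b$. In that case each window lies either in $\Lambda Z\Lambda$, which is untouched, or in $\Lambda W\Lambda$, which is reflected. ∎

### C. $\mathbb Z_q$ solitons: doping and energy cost

Fix $\rho=p/q$ and a sign $s$. An integer sequence $a_i$ defines a configuration through

$$
h_i=\Big\lfloor\frac{pi+a_i}{q}\Big\rfloor,\qquad n_i=h_{i+1}-h_i,\qquad\sigma_i=n_i(1-n_{i+1}).\tag{9}
$$

The boson of each dimer is recorded on its left site. Constant sequences give the $q$ *vacua*, and a step of $a_i$ by $s$ gives a *soliton*. The ground state of Proposition 3 has $a_i=\lfloor ki/L\rfloor$, so it is a lattice of $|k|$ evenly spaced solitons.

To locate the solitons we use

$$
\phi_i=n_i+\dots+n_{i+q-1}-p,\qquad\sum_i\phi_i=k.
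$$

The following facts are read off from Eq. (9). A vacuum has $\phi=0$. A single soliton has $\phi_i=s\delta_{i,x}$ for some $x$, and we call this configuration $\Gamma_x$. The $\Gamma_x$ are translates of each other, and their spin patterns are reflection symmetric. Finally, $\Gamma_{x+q}$ arises from $\Gamma_x$ by moving one dimer by one site, and $\Gamma_{x+mq}$ differs from $\Gamma_x$ in $2m$ spins.

The monomers are empty if $\rho<1/2$, or if $\rho=1/2$ and $s=-1$. In that case $\sigma_i=n_i$, and we write the proofs for it. Otherwise the monomers are filled and $\sigma_i=1-n_{i+1}$. The hard-core estimates then follow by particle-hole symmetry, and the remaining arguments are unchanged.

Let $\mu_\pm$ be the one-sided derivatives of $e$ at $\rho$. Let $b_R(\sigma)$ count the spin windows of radius $R$ that occur in no $\Gamma_x$.

**Proposition 4.** *We have $\mu_-<\mu_+$. For all $\sigma$, $N$ and $R$,*
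$$
E(\sigma,N)-e(\rho)L-\mu_sk/q\ \ge\ c_R\,b_R(\sigma)-\delta_L.\tag{10}
$$

*Proof.* Take $q\,|\,L$ and glue the ground states with $\rho L\pm j$ bosons into a ring of length $2L$, at bounded cost. This ring has at least $j-C$ spin windows of radius $q$ that occur in no vacuum. Equation (8) gives $e(\rho+x)+e(\rho-x)-2e(\rho)\ge cx$ for small $x>0$, so $\mu_-<\mu_+$. This holds at every rational in $(\rho_0,1-\rho_0)$, so $e$ is strictly convex there.

Next, the estimates of Step 2 on the line ${\rm Re}\,z=-1/2$ show that the twist changes the energy of a filled lowest band by an amount exponentially small in $L$. The spectrum of a repeated pattern is a union of twisted spectra. Hence $E_0(L,N)\ge Le(N/L)-\delta_L$. Up to $\delta_L$, the left side of Eq. (10) is thus at least

$$
[E(\sigma,N)-E_0(L,N)]+L\,[e(N/L)-e(\rho)-\mu_s(N/L-\rho)].
$$

Both terms are nonnegative. Choose $\eta_R>0$ small and distinguish three cases.

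- If $|k|>\eta_RL$, strict convexity makes the second term at least $c_RL$.
- If $0\le sk\le\eta_RL$, then $b_R(\sigma^0)=0$ and Eq. (8) applies.
- If $-\eta_RL\le sk<0$, then $b_R(\sigma^0)\le C_R|k|$. The second term is at least $(\mu_+-\mu_-)|k|/q$, and Eq. (8) applies again. ∎

## III. Quantum solitons and their interactions

We now work in the basis $\xi=(\sigma_i,n_i)$. A window is *regular* if it occurs in some $\Gamma_x$. Let $r_i$ be the largest radius of a regular window about $i$, capped at $L/10$. Define

$$
B_R=\#\{i:r_i<R\},\qquad R_1=10q,\qquad B=B_{R_1}.
$$

A site $i$ is *irregular* if $r_i<R_1$. A site $x$ is a *soliton site* if its window of radius $R_1$ agrees with $\Gamma_x$, and $S_x$ denotes the corresponding projector. Sites of either kind are *marked*.

At unmarked sites $\phi_i=0$, so the number $M$ of marked sites obeys

$$
c|k|\le M\le|k|+CB.\tag{11}
$$

The identity $n_{i+q}=n_i+\phi_{i+1}-\phi_i$ extends a pattern along an interval. It yields the following *gluing property*. An interval without marked sites agrees with a vacuum. An interval whose only marked site is a soliton site $x$ agrees with $\Gamma_x$.

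### A. Dressing the bosons

We write $f$ for a decreasing function that decays faster than any power and may change from line to line. A translation-covariant family $A_i$ has *strength* $\varepsilon$ if $\|A_i\|\le C\varepsilon$ and, for each $r\le L/10$, $A_i$ is within $\varepsilon f(r)$ of an $L$-independent operator on the window of radius $r$ about $i$.

We use two standard consequences of Lieb-Robinson bounds [19, Lemmas 1 and 2; 20].

- Evolution for a bounded time, under a generator of bounded strength, preserves strength up to a constant.
- So does the map $A\mapsto\int F(t)e^{iHt}Ae^{-iHt}dt$, if $F$ is bounded and decays faster than any power, and $H$ has exponentially decaying interactions.

These bounds do not depend on the on-site terms of $H$, and hence not on $U$. By Duhamel's formula they also hold for derivatives with respect to coupling constants.

We also use quasi-adiabatic continuation [19–21]. Choose a smooth, real, even function $\hat F$ supported in $(-\gamma,\gamma)$, with $\hat F(0)=1$. For a path $H(u)$ with derivative $Y$, define in its eigenbasis

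$$
\mathcal F_u(Y)_{mn}=\hat F(E_m-E_n)Y_{mn},\qquad\mathcal G_{mn}=\frac{\hat F(E_m-E_n)-1}{E_m-E_n}\,Y_{mn}.
$$

Both are time integrals of the kind just described. The flow $\partial_uV_u=\mathcal GV_u$, with $V_0=1$, obeys

$$
\partial_u\big[V_u^\dagger H(u)V_u\big]=V_u^\dagger\mathcal F_u(Y)V_u.\tag{12}
$$

Suppose a spectral subspace stays separated from the rest by $\gamma$. Then $V_u$ transports it, and every filtered operator leaves it invariant. All flows below are real, translation invariant and number conserving.

**Multiple occupation.** Let $\mathcal D=\sum_in_i(n_i-1)/2$. Split the tunneling into parts $K_m$ with $[\mathcal D,K_m]=mK_m$, and set $\mathcal A=\sum_{m\neq0}K_m/(mU)$. Then

$$
e^{\mathcal A}He^{-\mathcal A}=H_*+Y,\qquad H_*=U\mathcal D+K_0+\Delta\sum_i\sigma_i,\qquad Y=\beta\sum_i\sigma^x_{i,i+1}+Y'.
$$

The remainder $Y'$ decays exponentially and has strength $1/U\le|\beta|^3$. On hard-core states, $H_*$ is the Hamiltonian of Sec. II.

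**Weak tunneling.** Define an auxiliary hard-core tunneling operator $H'(v)$ as follows. Remove all bonds that touch a multiply occupied site. Give amplitude $1$ to each remaining strong bond whose two neighbors are weak, and amplitude $v$ to all other remaining bonds.

For fixed spins, multiple occupations and $N$, this is a free-fermion problem with three separated bands. Its flow from $v=0$ to $v=w$, with $\gamma=1/2$, is the second quantization of the one-particle flow, so it transports each band. We precede it by the rotation that takes a boson on the left site of each dimer to the bonding orbital, and call the result $\mathcal V_0$. Put

$$
\mathcal K=\mathcal V_0^\dagger H_*\mathcal V_0-e(\rho)L-\mu_sk/q.
$$

**Lemma 5.** *For large $U$ and every $R$,*
$$
\mathcal K\ge c_RB_R-\delta_L.\tag{13}
$$
*Each configuration (9) whose steps have sign $s$ and are at least $\ell\ge R_1$ apart is an eigenvector of $\mathcal K$, with eigenvalue $O(Lf(\ell))$. For $|k|\le1$ we may take $\ell=L$.*

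*Proof.* The terms of $K_0$ that involve multiply occupied sites are bounded by $C\mathcal D$, and so is the chemical potential on those sites. Once these terms are removed, emptying those sites produces a trial state for Eq. (10). Thus

$$
\mathcal K\ge c_Rb_{R+2}+(U-C)\mathcal D-\delta_L.
$$

Let $X$ count the holes in the lowest band of $H'(w)$ and the particles in its other bands. In the dressed basis, $X$ counts the hard-core sites whose occupation differs from that prescribed by the dimers. Replacing the hard-core tunneling by $H'(w)$ costs at most $Cb_{R+2}$. Since $\mu_s$ lies inside the gap, Eq. (10) and the twist estimate also give

$$
\mathcal K\ge cX-C(b_{R+2}+\mathcal D)-\delta_L.
$$

A convex combination of the two bounds controls $b_{R+2}+X+\mathcal D$, which is at least $c_RB_R$. This proves Eq. (13).

The configurations (9) are eigenvectors because $\mathcal V_0$ maps them to filled bands. Their eigenvalue is a sum of quasi-local expectation values. It therefore equals $A_0L+A_1|k|+O(Lf(\ell))$ for some constants $A_0,A_1$. For the evenly spaced configuration of density $\rho+x$, the eigenvalue per site tends to $e(\rho+x)-e(\rho)-\mu_sx=o(x)$. Hence $A_0=A_1=0$. ∎

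By gluing, the states with $B=0$ are the $q$ vacua when $k=0$, and the $L$ single-soliton states when $k=s$. In both sectors these states are degenerate by translation invariance, and lie below a gap $g_*>0$ that is independent of $L$.

### B. Stability of the vacua and of the soliton band

We apply Eq. (12) to $H_*+uY$, with $0\le u\le1$ and $\gamma=g_*/2$. Setting $\mathcal V=e^{-\mathcal A}V_1\mathcal V_0$, we obtain

$$
\mathcal V^\dagger H\mathcal V=e(\rho)L+\mu_sk/q+\mathcal K+\sum_i\mathcal W_i,\qquad\mathcal W_i=\int_0^1\mathcal V_0^\dagger V_u^\dagger\mathcal F_u(Y_i)V_u\mathcal V_0\,du.
$$

The $\mathcal W_i$ have strength $|\beta|$. We replace each by its average over $q$ consecutive translates, which leaves their sum $\mathcal W$ unchanged.

We need one elementary bound. Let $1=P_0\ge P_1\ge\cdots$ be a finite sequence of projectors, and put $\Pi_r=P_r-P_{r+1}$. If $A$ is Hermitian and $\|AP_r\|\le\varepsilon f(r)$, then $\|\Pi_rA\Pi_{r'}\|\le\varepsilon f(\max(r,r'))$. Summing over $r'$ gives, with a new $f$,

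$$
\pm A\le\varepsilon\sum_rf(r)\Pi_r.\tag{14}
$$

We now adapt the continuity argument of Bravyi and Hastings [19]. Take $k=0$, and suppose that the lowest $q$ levels stay separated by $\gamma$ up to some $u_0$. Stop the flow there. Each $\mathcal W_i$ then preserves the span of the vacua. Its off-diagonal elements in this span are $O(|\beta|\delta_L)$. Because of the averaging, its diagonal elements have a common value $\lambda$.

The vacua are product states, so $\mathcal W_i-\lambda$ has norm at most $|\beta|f(r)$ on all states that agree with a vacuum within radius $r$ of $i$. Equation (14), gluing and Eq. (11) give

$$
\pm(\mathcal W-\lambda L)\le C|\beta|M+\delta_L\le C|\beta|(\mathcal K+|k|)+\delta_L.\tag{15}
$$

For small $\beta$, the gap at $u_0$ is thus strictly larger than $\gamma$. By continuity we may take $u_0=1$.

This proves (i), with $e^*=e(\rho)+\lambda$. The spin order persists because $\mathcal V_0$ commutes with every $\sigma^z$, while the other two factors of $\mathcal V$ change $\sigma^z$ by $O(\beta)$.

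The estimate behind Eq. (15) is local, so it holds on every large ring and along the whole path. It follows that the band of $L$ single-soliton states in the sector $k=s$ also stays separated by $\gamma$. Hence **each $\mathcal W_i$ also preserves the span of the single-soliton states.**

### C. Soliton tunneling

Split $\mathcal W=\mathcal W^e+\mathcal W^o$ into parts that are even and odd under conjugation by $\prod_i\sigma^z_{i,i+1}$. The term linear in $\beta$ is odd. Therefore $\mathcal W^e=\beta^2\mathcal W^{(2)}+O(|\beta|^3)$ in strength, where $\mathcal W^{(2)}$ flips at most two spins. We write $\mathcal R=\sum_if(r_i)$.

**The odd part.** All single-soliton states on a given ring have the same number of strong bonds, so $\mathcal W_i^o$ annihilates them. There are $O(r)$ regular windows of radius $r$, and each occurs in such a state. Thus $\mathcal W_i^o$ has norm at most $|\beta|f(r)$ on the states with $r_i\ge r$.

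Let $\tilde P_r$ impose $\sigma_j=n_j$ within radius $r$ of $i$. An odd, number-conserving operator on that window cannot connect two states obeying this rule. Hence $\|\tilde P_r\mathcal W_i^o\tilde P_r\|\le|\beta|f(r)$.

Now write

$$
\mathcal W_i^o=\sum_r\big(\tilde\Pi_r\mathcal W_i^o\tilde P_r+\tilde P_{r+1}\mathcal W_i^o\tilde\Pi_r\big),
$$

and insert the projectors $\Pi_{r'}$ onto $r_i=r'$ next to each $\tilde P$. Each resulting block has norm at most $|\beta|\sqrt{f(r)f(r')}$. Every violation of $\sigma_j=n_j$ is an irregular site. The Cauchy-Schwarz inequality and a sum over $i$ therefore give, for any $0<\eta\le1$,

$$
\pm\mathcal W^o\le\eta B+C\eta^{-1}\beta^2\mathcal R+\delta_L.\tag{16}
$$

**The even part.** For $y\equiv x \pmod q$, let $S_{y,x}$ be the operator $|\Gamma_y\rangle\langle\Gamma_x|$ on the smallest interval that contains the windows of radius $R_1$ about $x$ and $y$. Define

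$$
A(y,x)=\lim_{L\to\infty}\langle\Gamma_y|\mathcal W^e_0-\lambda|\Gamma_x\rangle.
$$

This kernel is real and symmetric. It vanishes unless $y\equiv x\pmod q$, since otherwise the two states differ arbitrarily far away. The vacuum estimate of Sec. III B, applied to $\mathcal W^e_0$, bounds it by $\beta^2f(\max(|x|,|y|))$.

By construction, the operator

$$
\mathcal W_i^e-\lambda-\sum_{x,y}A(y-i,x-i)S_{y,x}
$$

annihilates every single-soliton state, up to $\beta^2\delta_L$. Here the sum is cut off at distance $L/10$ from $i$. The operator has strength $\beta^2$, so Eq. (14) bounds it by $\beta^2f(r_i)$.

Put $t_m=\sum_xA(x+mq,x)$, and introduce the kinetic operators

$$
\mathcal Q_m=\sum_x\big(|\Gamma_x\rangle-|\Gamma_{x+mq}\rangle\big)\big(\langle\Gamma_x|-\langle\Gamma_{x+mq}|\big),
$$

where each term acts on the support of $S_{x+mq,x}$. The projector $S_{y,x}^\dagger S_{y,x}$ equals $s\phi_x$ whenever $r_x\ge|y-x|+R_1$. In the sectors with $sk\ge0$ we therefore have

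$$
\pm\Big(\mathcal W^e-\lambda L-\varepsilon_s|k|+\sum_{m\ge1}t_m\mathcal Q_m\Big)\le C\beta^2\mathcal R,\qquad\varepsilon_s=t_0+2\sum_{m\ge1}t_m.\tag{17}
$$

We define $\mu_s^*=\mu_s+sq\varepsilon_s$. Since $\varepsilon_s=O(\beta^2)$, we have $\mu_-^*<\mu_+^*$.

**The tunneling amplitude.** Because $\mathcal W^{(2)}$ flips at most two spins, $|t_m|\le|\beta|^3f(m)$ for $m\ge2$. For $m=1$, second-order perturbation theory in the degenerate band gives $t_1=-\tau\beta^2+O(|\beta|^3)$, with

$$
\tau=\lim_{L\to\infty}\sum_{\sigma'}\int_0^\infty\langle\psi_{x+q}|e^{-u(H_{\sigma'}-E_0)}|\psi_x\rangle\,du.
$$

Here $\psi_x$ is the hard-core ground state for the spins of $\Gamma_x$. The sum runs over the two intermediate spin patterns, and $H_{\sigma'}\ge E_0$ are their static Hamiltonians.

The integrand is nonnegative by the Perron-Frobenius theorem. At $w=0$ the overlap $\langle\psi_{x+q}|\psi_x\rangle$ equals $1/2$. The generators of $\mathcal V_0$ for the two patterns differ by an operator whose norm is bounded independently of $L$, $w$ and $q$. The overlap is therefore $1/2+O(w)\ge1/4$.

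Since $\|(H_{\sigma'}-E_0)\psi_x\|\le2$, the integrand is at least $1/4-2u$. Hence $\tau\ge1/32$.

Writing a jump by $mq$ as $m$ jumps by $q$ shows that $0\le\mathcal Q_m\le m^2\mathcal Q_1$. Consequently,

$$
(\tau-C|\beta|)\beta^2\mathcal Q_1\le-\sum_{m\ge1}t_m\mathcal Q_m\le(\tau+C|\beta|)\beta^2\mathcal Q_1.\tag{18}
$$

On the single-soliton band, $\mathcal W^o$ vanishes, $\mathcal K$ and $\mathcal R$ are $O(\delta_L)$, and $\mathcal Q_1$ has eigenvalues $2(1-\cos q\theta)$. This proves (ii).

### D. Absence of polarons and the dilute soliton gas

The term $\beta^2\mathcal R$ bounds the interaction that quantum fluctuations induce between solitons. Its sign is unknown, and at large distances it may exceed the static repulsion. We show that zero-point motion overcomes it.

For a marked site $x$, let $d_x$ be the distance to the next marked site on its right. Define the diagonal operator

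$$
\Phi=B+\sum_{\substack{x\ \text{soliton site}\\ d_x\le L/2}}d_x^{-2}.
$$

**Lemma 6.** *There are constants $\eta_R$, which tend to zero as $R\to\infty$, such that*
$$
\mathcal R\le CB_R+\eta_R\Phi+\delta_L,\qquad\Phi\le4\mathcal Q_1+5B_{6R_1}.\tag{19}
$$

*Proof.* Suppose that $r_i$ is at least $R$ and below the cap. By gluing, within distance $r_i$ of $i$ there is either an irregular site $j$, or a soliton site $x$ with $d_x\le2r_i$. The first bound then follows from

$$
\sum_if\big(\max(R,|i-j|)\big)\le\eta_R,\qquad\sum_if\big(\max(R,|i-x|,d_x/2)\big)\le\eta_Rd_x^{-2}.
$$

For the second bound, consider pairs $(\xi,x)$ in which $x$ is a soliton site of $\xi$ with $d_x\le L/2$. If $d_x\ge4R_1$, gluing shows that $S_{x+q,x}$ moves this soliton to $x+q$. The next marked site is unaffected, so the distance drops to $d_x-q$.

This move is injective. The pairs therefore form disjoint paths, indexed by $j=0,1,\dots$, along which $d=d_0+jq$ with $1\le d_0<4R_1$. Let $\psi_j$ be the amplitudes of a state along one path. The discrete Hardy inequality states that

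$$
\sum_{j\ge0}\frac{|\psi_j|^2}{(j+1)^2}\le4|\psi_0|^2+4\sum_{j\ge1}|\psi_j-\psi_{j-1}|^2.
$$

Each difference on the right is a distinct term of $\langle\mathcal Q_1\rangle$. At the end $j=0$ of a path, the soliton site has $r_x<6R_1$. Summing over paths and adding $B$ proves the claim. ∎

**Lower bound.** Let $\mathcal H=\mathcal V^\dagger H\mathcal V-e^*L-\mu_s^*k/q$. Fix $\eta$ in Eq. (16) so that $\eta B\le\mathcal K/2+\delta_L$. Equations (16)–(18) then give

$$
\mathcal H\ge\tfrac12\mathcal K+\tfrac12\tau\beta^2\mathcal Q_1-C\beta^2\mathcal R-\delta_L.
$$

Choose $R\ge6R_1$ so large that $C\eta_R\le\tau/16$. This choice does not depend on $\beta$. By Eqs. (13) and (19),

$$
\mathcal H\ge\big(\tfrac12c_R-C'\beta^2\big)B_R+\tfrac{\tau}{16}\beta^2\Phi-\delta_L.
$$

For small $\beta$ the first term is nonnegative, and we arrive at

$$
\boxed{\ \mathcal H\ge\tfrac{\tau}{16}\,\beta^2\,\Phi-\delta_L.\ }\tag{20}
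$$

The excess energy is thus bounded below by an inverse-square repulsion between neighboring solitons.

If $|k|\ge2$, then $M\ge2$. Indeed, a lone marked site would have $|\phi_i|\ge2$, which would make its neighbors irregular. At most one of the $M$ spacings exceeds $L/2$, and it contributes at most half of $\sum_xd_x^{-2}$. Jensen's inequality and Eq. (11) give

$$
\Phi\ge\frac{M^3}{2L^2}\ge\frac{c|k|^3}{L^2}.
$$

This is the lower bound in Eq. (2).

**Upper bound.** Divide the ring into $|k|$ nearly equal arcs. Put one step of $a_i$ in the middle half of each arc. Give it a normalized sine amplitude over positions spaced by $q$, vanishing at both ends. In the resulting state,

$$
\langle\mathcal Q_1\rangle\le C|k|^3/L^2,\qquad\langle B\rangle=0,\qquad\langle\mathcal K+\mathcal R\rangle\le Lf(L/|k|)\le C|k|^5/L^4.
$$

For $|k|\le|\beta|L$, the last quantity is at most $C\beta^2|k|^3/L^2$. Equations (16)–(18) now give the upper bound, which completes the proof of (iii).

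**Corollary.** *In the thermodynamic limit the filling equals $p/q$ for $\mu_-^*<\mu<\mu^*_+$. Just outside this interval, the filling $\rho(\mu)$ satisfies*
$$
c\,\frac{|\mu-\mu^*_\pm|^{1/2}}{|\beta|}\le\Big|\rho(\mu)-\frac pq\Big|\le C\,\frac{|\mu-\mu^*_\pm|^{1/2}}{|\beta|}.
$$

*Proof.* Let $G(x)$ be the excess energy per site at filling $p/q+x$. By Eq. (2), $G(x)\ge c\beta^2|x|^3$ everywhere, and $G(x)\le C\beta^2|x|^3$ near zero. The plateau follows at once.

For $\mu=\mu_+^*+\nu$ with $\nu>0$ small, the doping minimizes $G(x)-\nu x$ over $x\ge0$. The minimum is at most $-c\nu^{3/2}/|\beta|$. Since $G\ge0$, this bounds $x$ from below. Since $G(x)\le\nu x$ at the minimizer, $x$ is also bounded from above. The other edge is treated in the same way. ∎

## IV. Bulk-defect correspondence and boson fractionalization

Fix $|k|\ge2$, write a ground state as $\Psi=\mathcal V\psi$, and put $\hat S_x=\mathcal VS_x\mathcal V^\dagger$. Equations (2) and (20) give $\langle\Phi\rangle_\psi\le C|k|^3/L^2$. A configuration with $\Phi<\ell^{-2}$ has no irregular sites and exactly $|k|$ solitons, all more than $\ell$ apart. Markov's inequality proves the first claim in (iv).

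It remains to show that dressing neither changes the charge nor makes it fluctuate. The role of translations in fixing such charges is known [3,22], as is the use of a smooth profile to make them sharp [23]. Here we establish both for the many-body ground state.

For a number-conserving operator $A$ on an interval, $[n_i,A]=[N_{\ge i},A]-[N_{\ge i+1},A]$, where $N_{\ge i}$ counts the bosons of that interval from site $i$ onward. We apply this to the generators of $\mathcal V$. The difference $n_i-\rho-\phi_i/q$ is also the discrete gradient of a local operator. Hence, up to $\delta_L$,

$$
\mathcal V^\dagger(n_i-\rho)\mathcal V=\frac{\phi_i}{q}+I_i-I_{i+1},\tag{21}
$$

where the Hermitian operators $I_i$ have bounded strength.

The operator $I_i$ is a local polarization. Its average $\bar I_i$ over $q$ consecutive sites has the same expectation in all $q$ vacua, because they are translates of one another. We subtract this constant from $I_i$.

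Now multiply Eq. (21) by $g_i=g(i/L)$ and sum over $i$. The first term gives $(s/q)\sum_xg_xS_x$, with a diagonal error bounded by $CB$. This error vanishes on $\psi$ as $L\to\infty$, since $\langle B^2\rangle\le L\langle B\rangle=O(1/L)$.

The remaining terms give $\sum_i(g_i-g_{i-1})\bar I_i+O(1/L)$. The squared norm of this sum on $\psi$ is at most

$$
\frac{C}{L^2}\sum_{i,j}\big|\langle\psi|\bar I_i\bar I_j|\psi\rangle\big|.\tag{22}
$$

For $|i-j|>2r$, let $P$ project onto vacuum windows of radius $r$ about both $i$ and $j$. The operator $\bar I_i$ has zero mean in each vacuum, and distinct vacua differ near the edge of the window. Therefore $\|P\bar I_i\bar I_jP\|\le f(r)$.

By Eq. (11), the average of $\|(1-P)\psi\|^2$ over $i$ and $j$ is $O(r/L)$. Expression (22) is thus at most $f(r)+O(\sqrt{r/L})$. Letting $L\to\infty$ and then $r\to\infty$ proves Eq. (3), and completes the proof of the theorem. ∎

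Equation (21) is a bulk-defect relation: the bulk polarizations on the two sides of a soliton cancel, and the remaining charge is exactly $s/q$. It uses only translations and number conservation, and it treats all $q$ types of wall alike. At $q=3$ it therefore also covers the $\bar{\rm B}\bar{\rm C}$ wall, across which the Chern number of the pump in Ref. [4] does not change.

## V. Conclusions and Outlook

We have proved that the $\mathbb Z_2$BHM has deconfined solitons of charge $1/q$ for every $q\ge2$. Two mechanisms keep them apart. At short distances the static energy makes close solitons costly. At long distances zero-point motion outweighs any attraction induced by quantum fluctuations. Their combination, Eq. (20), also fixes the exponent of the commensurate-incommensurate transition.

The proof has a limited range. It requires $\alpha/t$ close to one, and we have not computed $w_0$, so we make no claim at the value $\alpha=t/2$ simulated in Ref. [4]. The allowed transverse field depends on the filling, and we assume $U\ge|\beta|^{-3}$ and a finite occupation cutoff. At $q=3$ our phase has one strong bond per cell, which is the pattern identified as topological in Ref. [4]. The pattern with two strong bonds is not treated.

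The amplitude in Eq. (2) remains open. We expect it to be that of free fermions with the dispersion in (ii). Proving this would be a first step towards determining how the soliton lattice of Proposition 3 melts into a quantum liquid at low doping.

## References

[1] R. Jackiw and C. Rebbi, Phys. Rev. D **13**, 3398 (1976).

[2] J. Hubbard, Phys. Rev. B **17**, 494 (1978).

[3] W. P. Su and J. R. Schrieffer, Phys. Rev. Lett. **46**, 738 (1981).

[4] D. González-Cuadra, A. Dauphin, P. R. Grzybowski, M. Lewenstein and A. Bermudez, *$\mathbb Z_n$ solitons in intertwined topological phases*, arXiv:1908.02186.

[5] D. González-Cuadra, A. Dauphin, P. R. Grzybowski, M. Lewenstein and A. Bermudez, arXiv:2003.10994.

[6] T. Chanda, D. González-Cuadra, M. Lewenstein, L. Tagliacozzo and J. Zakrzewski, arXiv:2011.09228.

[7] E. C. Domanti and A. Bermudez, arXiv:2603.03374.

[8] F. J. Burnell, M. M. Parish, N. R. Cooper and S. L. Sondhi, arXiv:0901.4366.

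[9] V. L. Pokrovsky and A. L. Talapov, Phys. Rev. Lett. **42**, 65 (1979).

[10] H. J. Schulz, Phys. Rev. B **22**, 5274 (1980).

[11] V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).

[12] P. Lemberger, J. Phys. A **25**, 715 (1992); reviewed by C. Gruber and D. Ueltschi, arXiv:math-ph/0502041.

[13] N. Datta and T. Kennedy, arXiv:cond-mat/0104199.

[14] D. A. Yarotsky, arXiv:math-ph/0411042.

[15] T. Shi and J. Xue, arXiv:2611.02429.

[16] M. Lothaire, *Algebraic Combinatorics on Words* (Cambridge University Press, 2002).

[17] V. D. Blondel, J. Theys and A. A. Vladimirov, SIAM J. Matrix Anal. Appl. **24**, 963 (2003); K. G. Hare, I. D. Morris, N. Sidorov and J. Theys, Adv. Math. **226**, 4667 (2011).

[18] L. Lovász and S. Vempala, Random Struct. Algorithms **30**, 307 (2007).

[19] S. Bravyi and M. B. Hastings, arXiv:1001.4363.

[20] B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).

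[21] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[22] M. Pletyukhov *et al.*, arXiv:2004.00463.

[23] S. Kivelson and J. R. Schrieffer, Phys. Rev. B **25**, 6447 (1982).
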